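\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\begin{document}
\title{Online Weighted Bipartite Matching without Large Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In edge-weighted online bipartite matching with free disposal, the vertices of one side arrive
online and must be assigned on arrival, and every offline vertex is credited with the heaviest edge
it receives. The optimal competitive ratio $1-1/e$ is known to be approached when all offline
vertices have large capacities. With unit capacities the best ratio known is $0.6$.

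We show that large capacities are not needed: it is enough that the optimum is spread out.
We give a single randomized algorithm that, on every instance and for every fractional matching $z$,
collects expected weight at least
$\sum_{i,j} w_{ij}z_{ij}\bigl(1-1/e-O(z_{ij}\log(2/z_{ij}))\bigr)$.
Its competitive ratio is therefore $1-1/e-O((\log d)/d)$ whenever some optimal fractional matching
has all entries at most $1/d$. This happens, for example, if every online vertex occurs $d$ times,
no matter how different the offline vertices are. The same ratio holds on random instances in which
no edge, at the time it arrives, has probability more than $1/d$ of belonging to the optimum.
The constant $1-1/e$ is best possible in both settings. The worst-case ratio over all instances
remains open.

The algorithm passes each arrival down a line of offline vertices. Every vertex conceals its state so
that the stream it passes on is exactly independent over time. This removes the correlations that
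make reassignments hard to analyze.
\end{abstract}

\section{Introduction}

Online bipartite matching is a basic model for allocating requests to resources before the future is
known. The graph has an offline side $V_1$, given in advance, and an online side $V_2$, whose vertices
appear one at a time together with their edges. Karp, Vazirani and Vazirani~\cite{KVV90} proved that
the best competitive ratio for the size of the matching is $1-1/e$. Aggarwal et al.~\cite{AGKM11}
obtained the same ratio when the offline vertices carry weights.

Weights on edges are a different matter, because an early light edge can block a much heavier one.
Motivated by display advertising, Feldman et al.~\cite{FKMMP09} removed this obstacle by allowing
\emph{free disposal}: an offline vertex may receive many edges and keeps the heaviest. The greedy
algorithm is then $1/2$-competitive. If every offline vertex may keep $k$ edges, their deterministic
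algorithm has ratio $1-(1+1/k)^{-k}$, which tends to $1-1/e$.

Unit capacities have proved much harder. Charikar, Henzinger and Nguyen~\cite{CHN14} beat $1/2$ on
complete graphs whose weights are products of two vertex weights. Fahrbach et al.~\cite{FHTZ22} did so
for general weights, and a sequence of improvements has brought the ratio to $0.6$~\cite{FH26}.
The only known upper bound is still $1-1/e$. The main question in this line of work is:
\emph{can the ratio $1-1/e$ be achieved for arbitrary edge weights and unit capacities?}

We do not settle this question for all inputs, and we do not improve the worst-case ratio $0.6$.
We show that the answer is yes, up to a vanishing error, for every input whose optimum does not depend
on individual edges.

\subsection{Our results}

Throughout, let
\[
\Gamma=1-\frac1e, \qquad \phi(z)=2z\Bigl(2+\ln\frac1z\Bigr)\quad(0<z\le1), \qquad \phi(0)=0 .
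\]
The function $\phi$ is increasing on $[0,1]$. We design a randomized algorithm
(Section~\ref{sec:alg}) such that, for every instance and every fractional matching $z$ in it,
\begin{equation}\label{eq:main}
\E[\ALG]\;\ge\;\sum_{i,j} w_{ij}\,z_{ij}\,\bigl(\Gamma-\phi(z_{ij})\bigr).
\end{equation}
The algorithm is not told anything about $z$, and no assumption is made on the graph, the weights or
the arrival order. It runs in polynomial time if we give up an additive $\eps\cdot\OPT$.

Suppose that some optimal fractional matching has all entries at most $1/d$. Then \eqref{eq:main}
gives the competitive ratio
\begin{equation}\label{eq:ratio}
1-\frac1e-\frac{4+2\ln d}{d},
\end{equation}
which exceeds $0.6$ from $d=520$ on; we have not optimized the constants. Instances with capacities at
least $d$ have this property, so \eqref{eq:ratio} recovers the large-capacity theorem
of~\cite{FKMMP09} up to the logarithm in the error term. The property is much more general
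(Section~\ref{sec:spread}). It holds when every \emph{online} vertex has $d$ identical copies, arriving
at arbitrary times. In advertising terms, each type of impression is frequent, while advertisers may be
all different and may each want a single impression. It also holds when there are $d$ edge-disjoint
optimal matchings. To our knowledge, no ratio better than the general one was known for these classes.

The optimum does not even have to be spread out in hindsight. It suffices that it looks spread out to
the algorithm. For any distribution over instances, \eqref{eq:main} holds in expectation with $z_{ij}$
the probability that $(i,j)$ is in the optimum, given the arrivals up to $j$
(Theorem~\ref{thm:random}). The classical hard distributions for online matching work by hiding the
optimal partner of an arrival among many candidates. Our result shows that no distribution of this kind
can separate edge weights from the unweighted problem. A proof of an upper bound below $1-1/e$ must put
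a constant fraction of the optimum on edges that can be guessed with constant probability
(Corollary~\ref{cor:barrier}).

These instances are not easy. Even if every vertex on both sides has $d$ identical copies, no
deterministic algorithm beats $1/2$ (Section~\ref{sec:det}), and no randomized algorithm beats $1-1/e$
(Section~\ref{sec:rand}). Both bounds come from standard constructions. In particular, the leading
constant in \eqref{eq:main} and \eqref{eq:ratio} is optimal.

The new ingredient is a way to assign each arrival so that the offline vertices can be analyzed one at
a time, exactly. The vertices stand in a line, and each arrival travels down the line until some vertex
takes it. A vertex keeps track of what the vertices after it could infer about its current edge. It
takes an arrival when that edge is unusually light \emph{by their estimate}. As a result, the stream of
arrivals that it passes on is a sequence of independent coin flips, although its own decisions are
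strongly correlated over time.

\subsection{Related work}

The ratio $0.5664$ of~\cite{CHN14} for product weights was followed by $0.5086$ for general
weights~\cite{FHTZ22}, obtained through online correlated selection. This was improved by Shin and
An~\cite{SA21}, Gao et al.~\cite{GHH21}, and Blanc and Charikar~\cite{BC21}, who reached $0.5368$.
Huang et al.~\cite{HPYZ26} and Farhadi and Hajiaghayi~\cite{FH26} then reached $0.556$, and a later
version of~\cite{FH26} announces $0.6$. In the algorithms with ratios $0.5368$ and $0.556$, every
offline vertex runs a private random process that does not react to whether the vertex wins, and the
analysis rests on negative association. In our algorithm a vertex does react, and we use independence
in place of a correlation inequality. For the related AdWords problem with general bids, the ratio
$1-1/e$ is now known to be unattainable~\cite{PZ26}.

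Fractional matchings with small entries can be rounded online with little loss. This was developed for
regular graphs and for edge coloring~\cite{CW18,CPW19,BSVW24}. In that setting each offline vertex
is matched at most once. With free disposal a vertex may be reassigned arbitrarily often, and it matters
which of its edges is replaced. Note also that rounding in $d$-regular graphs must lose
$\Omega(1/\sqrt d)$~\cite{CW18}. Our error is smaller because our prices take the past rounding errors
into account.

We borrow several ideas. Passing arrivals down a line, and analyzing each offline vertex against the
stream that reaches it, is the architecture of~\cite{CHN14}. Ordering the line at random goes back
to~\cite{KVV90}. The exponential prices and their decomposition over weight thresholds come from
\cite{FKMMP09,DHKMY16,FHTZ22}. The independence of the outgoing stream is an analogue of Burke's output
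theorem for queues~\cite{Bur56}. Acting on the quantile of a hidden state under an observer's posterior
resembles posterior matching in feedback communication~\cite{SF11}.

\subsection{Notation and preliminaries}

Following~\cite{CHN14}, we call the vertices of $V_1$ \emph{machines} and those of $V_2$ \emph{jobs}.
Jobs arrive in the order $1,\dots,n$. Job $j$ reveals weights $w_{ij}\ge0$ for $i\in V_1$, where a
missing edge has weight $0$. It is then assigned to one machine or discarded. The \emph{load} $Y_i$ of
machine $i$ is the largest weight assigned to it, or $0$ if there is none. The value $\ALG$ is the sum
of the final loads, and $\OPT$ is the maximum weight of a matching. The input does not depend on the
random choices of the algorithm.

A \emph{fractional matching} is a vector $z\ge0$ with $\sum_i z_{ij}\le1$ for every job and
$\sum_j z_{ij}\le1$ for every machine. Two vertices on the same side are \emph{twins} if they have the
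same weight to every vertex of the other side. A machine of capacity $k$ is the same as $k$ twin
machines.

For a finitely supported distribution $\mu$ on $[0,\infty)$, let $c_\mu(\tau)=\mu((\tau,\infty))$.
The mean of $\mu$ is $\int_0^\infty c_\mu(\tau)\,d\tau$.

\section{Upper bound for deterministic algorithms}\label{sec:det}

We start with a folklore example. It shows that frequent job types, unlike capacities known in advance,
are of no help without randomization.

\begin{theorem}
For every $d$ and every deterministic algorithm, there is an instance with weights in $\{0,1\}$ in
which every vertex belongs to a set of $d$ twins and $\ALG\le\OPT/2$.
\end{theorem}

\begin{proof}
There are $2d$ machines. The first $d$ jobs are adjacent to all of them. Let $S$ be a set of $d$
machines containing every machine used so far. The last $d$ jobs are adjacent to the machines of $S$
only. The algorithm earns nothing outside $S$, so $\ALG\le d$, while $\OPT=2d$.
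\end{proof}

So the load of a machine has to be random. The fractional algorithm suggests what kind of randomness
we want. It views a machine as a distribution of loads, and a fraction $x$ of a job replaces the
lightest $x$ fraction of that distribution. To imitate this, a machine should receive a job just when
its load is near the bottom of its own distribution.

Several machines may be in that position at once, and the losers must try again later. A machine's past
therefore affects the competition it meets in the future. Without weights, a machine is matched only
once, and this effect has a favorable sign. With reassignments, a machine that wins now will want
another job one round later, and the effect can have either sign. The algorithm of the next section
eliminates the effect altogether.

\section{Randomized algorithm}\label{sec:alg}

The algorithm has two parts. A deterministic part gives every job a vector of \emph{shares}. A random
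part then assigns the job to each machine with probability equal to its share. We describe the random
part first.

\paragraph{The line.}
Before any job arrives, each machine $i$ draws a rank $r_i$ uniformly from $[0,1]$, independently of
the others. The machines stand in a line in order of increasing rank. Besides its load $Y_i$, machine
$i$ stores a distribution $\mu_i$, called its \emph{belief}. Initially $\mu_i$ is the point mass at $0$.

Let job $j$ have shares $x_i\ge0$ satisfying
\begin{equation}\label{eq:feasible}
\sum_{i}\bigl(x_i+2x_i^2\bigr)\le1 .
\end{equation}
We drop the index $j$ when it is clear. Define
\[
\eta=\frac12\Bigl(1-\sum_i x_i\Bigr),\qquad
u_i=\eta+\sum_{k:\,r_k<r_i}x_k,\qquad
v_i=\eta+\sum_{k:\,r_k>r_i}x_k,\qquad
t_i=\frac{x_i}{x_i+v_i}.
\]
Then $u_i+x_i+v_i=1$. By \eqref{eq:feasible} we have $x_i\le1/2$, $\eta\ge\sum_k x_k^2$ and $\eta>0$.
A machine with $x_i=0$ lets the job pass and changes nothing. The other machines act as follows.

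\begin{enumerate}
\item With probability $\eta$ the job is discarded at once. Otherwise it starts down the line.
\item Machine $i$ draws a fresh uniform $U\in[0,1]$ and computes the quantile of its load under its
belief,
\[
Q_i=\mu_i([0,Y_i))+U\cdot\mu_i(\{Y_i\}).
\]
If the job reaches $i$ and $Q_i\le t_i$, then $i$ takes the job and sets
$Y_i\leftarrow\max(Y_i,w_{ij})$. If the job reaches $i$ and $Q_i>t_i$, then $i$ passes it on. A job
passed on by the last machine is discarded.
\item Machine $i$ updates its belief, whether or not the job reached it. Write
$\mu_i=t_i\mu_i^-+(1-t_i)\mu_i^+$, where $\mu_i^-$ is the lowest $t_i$ fraction of $\mu_i$ and $\mu_i^+$
is the rest, both normalized; an atom is split if necessary. Let $\mu_i^-\vee w$ be the law of
$\max(Y,w)$ for $Y\sim\mu_i^-$. Then
\begin{equation}\label{eq:update}
\mu_i\leftarrow
\begin{cases}
\mu_i^+ & \text{if $i$ passed the job on,}\\[1ex]
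\dfrac{u_i\,\mu_i+x_i\,(\mu_i^-\vee w_{ij})}{u_i+x_i} & \text{otherwise.}
\end{cases}
\end{equation}
\end{enumerate}

The second case of \eqref{eq:update} is the same whether $i$ took the job or never saw it. The machines
after $i$ cannot tell these two events apart, and the belief represents their knowledge.

\paragraph{The shares.}
The following functions split the mean of a belief into two parts.

\begin{definition}
For $c\in[0,1]$ let $a(c)=(e^c-1)/e$ and $g(c)=c-a(c)$. For a distribution $\mu$ let
\[
A(\mu)=\int_0^\infty a(c_\mu(\tau))\,d\tau,\qquad G(\mu)=\int_0^\infty g(c_\mu(\tau))\,d\tau .
\]
Finally, let $\ell(x)=2x^2\bigl(2+\ln\frac1{2x}\bigr)$ for $0<x\le1$, and $\ell(0)=0$.
\end{definition}

The mean of $\mu$ is $A(\mu)+G(\mu)$. The function $\ell$ is increasing on $[0,1]$ and convex on
$[0,1/2]$.

Let $\mu_i^j$ be the belief of machine $i$ after $j$ jobs. The \emph{price} of the machine is
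$p_i^j=\E[A(\mu_i^j)]$, where the expectation is over the ranks and all the coins of the line. When job
$j$ arrives, its shares are chosen to maximize
\begin{equation}\label{eq:program}
F_j(x)=\sum_i\Bigl(x_i\bigl(\Gamma w_{ij}-p_i^{j-1}\bigr)-w_{ij}\,\ell(x_i)\Bigr)
\end{equation}
over $x\ge0$ satisfying \eqref{eq:feasible}, with ties broken by a fixed rule. By induction, the
prices $p_i^j$ and the shares of job $j$ are deterministic functions of the first $j$ arrivals.

We prove two theorems about this algorithm.

\begin{theorem}\label{thm:main}
For every instance and every fractional matching $z$,
\[
\E[\ALG]\ge\sum_{i,j}w_{ij}z_{ij}\bigl(\Gamma-\phi(z_{ij})\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:random}
Let an instance and a matching $M$ in it be drawn from any finitely supported joint distribution,
independently of the algorithm's random choices. Let $z_{ij}$ be the conditional probability that
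$(i,j)\in M$, given the weights of jobs $1,\dots,j$. Then
\[
\E[\ALG]\ge\E\Bigl[\sum_{(i,j)\in M}w_{ij}\bigl(\Gamma-\phi(z_{ij})\bigr)\Bigr].
\]
\end{theorem}

In Theorem~\ref{thm:random} we pad the instances with jobs of weight $0$ so that they all have the same
length. The algorithm does not know the distribution.

\subsection{Analysis Outline}

Fix the ranks. Lemma~\ref{lem:indep} shows that each machine passes on an independent stream, and that
its belief is the conditional law of its load given that stream. The next machine therefore faces
arrivals whose availability is independent of its own past. Each belief is a Markov chain whose
transition probabilities are known in advance, and we can study one machine at a time.

We measure progress by $G$. In the fractional algorithm, an infinitesimal share $x$ of a job of weight
$w$ increases $G$ by at least $x(\Gamma w-A)$. Lemma~\ref{lem:step} shows that our beliefs do as well,
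up to an error of about $wx^2/\min(u,v)$. The error is the cost of concealment. A machine near the
start of the line has few others to hide behind, and a machine near the end has few others to pass jobs
to. Lemma~\ref{lem:position} shows that, in a random order, the expected error is at most $w\ell(x)$.

Thus job $j$ increases the expected total potential by at least the maximum of $F_j$. To bound that
maximum from below, we substitute a slightly shrunken copy of the benchmark $z$
(Lemma~\ref{lem:sum}). The prices subtracted in $F_j$ are then repaid by the $A$-part of the final
loads.

\subsection{Analysis Details}

Let $O_{ij}=1$ if job $j$ reaches machine $i$ and is passed on, and $O_{ij}=0$ otherwise. Let $Y_i^j$
be the load of machine $i$ after $j$ jobs. Given the input and the ranks, $\mu_i^j$ is a function of
$O_{i1},\dots,O_{ij}$.

\begin{lemma}\label{lem:indep}
Fix the input and the ranks. For every machine $i$:
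\begin{enumerate}
\item[(a)] the variables $O_{i1},\dots,O_{in}$ are independent, and $\Pr[O_{ij}=1]=v_{ij}$;
\item[(b)] for every $j$, the conditional law of $Y_i^j$ given $O_{i1},\dots,O_{ij}$ is $\mu_i^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction along the line. Let $I_j$ indicate that job $j$ reaches $i$. We claim that
$I_1,\dots,I_n$ are independent, with $\Pr[I_j=1]=x_{ij}+v_{ij}$. For the first machine this follows
from Step~1, since $1-\eta=x_i+v_i$. For any other machine it is statement (a) for the preceding machine
$k$, since $v_k=x_i+v_i$.

The shares are deterministic, and no machine looks at anything further down the line. So the sequence
$(I_j)$ is determined by the coins of Step~1 and the coins of the machines before $i$. It is therefore
independent of the coins of $i$. Consequently $I_j$ is independent of the joint history
$(Y_i^{j-1},O_{i1},\dots,O_{i,j-1})$ and of the fresh variable $U$ used for job $j$.

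We now use induction on $j$. Statement (b) is clear for $j=0$. Condition on $O_{i1},\dots,O_{i,j-1}$,
and write $\mu=\mu_i^{j-1}$. If $x_i=0$, then $O_{ij}=I_j$, the load does not change, and both claims
for job $j$ follow. Suppose that $x_i>0$. By (b) for $j-1$, the load has law $\mu$. Hence $Q_i$ is
uniform on $[0,1]$. The load has law $\mu^-$ given $Q_i\le t_i$, and law $\mu^+$ given $Q_i>t_i$. Since
$I_j$ is independent of the load and of $Q_i$, there are three outcomes:
\begin{center}
\begin{tabular}{lccc}
outcome & probability & law of the new load & $O_{ij}$\\ \hline
the job does not reach $i$ & $u_i$ & $\mu$ & $0$\\
$i$ takes the job & $(x_i+v_i)t_i=x_i$ & $\mu^-\vee w_{ij}$ & $0$\\
$i$ passes the job on & $(x_i+v_i)(1-t_i)=v_i$ & $\mu^+$ & $1$
\end{tabular}
\end{center}
So $O_{ij}=1$ has conditional probability $v_i$, whatever the earlier outputs were. This proves (a).
The update \eqref{eq:update} is Bayes' rule for this table, which proves (b).
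\end{proof}

Next we analyze one transition of a belief.

\begin{lemma}\label{lem:step}
Let $u,x,v>0$ with $u+x+v=1$, let $t=x/(x+v)$, and let $w\ge0$. Given a belief $\mu$, let $\mu'$ equal
$\mu^+$ with probability $v$, and $(u\mu+x(\mu^-\vee w))/(u+x)$ with probability $u+x$. Then
$\E[A(\mu')]\ge A(\mu)$, and
\[
\E[G(\mu')]-G(\mu)\;\ge\;x\bigl(\Gamma w-A(\mu)\bigr)-\frac{w\,x^2}{2\,(x+\min(u,v))}.
\]
\end{lemma}

\begin{proof}
Fix a threshold $\tau\ge0$. Write $c=c_\mu(\tau)$, $m=1-c$ and $c'=c_{\mu'}(\tau)$. The loads above
$\tau$ form the top $c$ fraction of $\mu$, so $c_{\mu^+}(\tau)=\min(1,c/(1-t))$. In other words, with
probability $v$ we have
\[
c'=c+\Delta,\qquad\text{where}\quad \Delta=\min\Bigl(m,\frac{cx}{v}\Bigr).
\]
Here $\Delta=cx/v$ if $m\ge t$, and $\Delta=m$ if $m<t$. With the remaining probability $u+x$ we have
\[
c'=c+\frac{mx}{u+x}\quad\text{if }\tau<w,
\qquad\qquad
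c'=c-\frac{v\Delta}{u+x}\quad\text{if }\tau\ge w.
\]
The first formula holds because $\mu^-\vee w$ lies entirely above $\tau$. The second holds because for
$\tau\ge w$ the maximum with $w$ has no effect, and $x\,c_{\mu^-}(\tau)=(x+v)c-v(c+\Delta)=xc-v\Delta$.

In both cases $\E[c']\ge c$. Since $a$ is convex and increasing, $\E[a(c')]\ge a(c)$. Integrating over
$\tau$ proves the first claim.

For the second claim we use
\[
g'(c)=\Gamma-a(c)=1-e^{-m}\in[0,m],\qquad g''\ge-1\ \text{ on }[0,1].
\]
In particular,
\begin{equation}\label{eq:taylor}
\E[g(c')]-g(c)\ge g'(c)\,\E[c'-c]-\tfrac12\,\E[(c'-c)^2].
\end{equation}
Let $L=x^2/\bigl(2(x+\min(u,v))\bigr)$. We show that
\begin{equation}\label{eq:level}
\E[g(c')]-g(c)\ge
\begin{cases}
x\,(\Gamma-a(c))-L & \text{if }\tau<w,\\
-x\,a(c) & \text{if }\tau\ge w.
\end{cases}
\end{equation}

\medskip\noindent\textbf{Case 1:} $\tau<w$ and $m\ge t$.
Then $\E[c'-c]=cx+mx=x$. Since $c\le1-t=v/(x+v)$,
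\[
\E[(c'-c)^2]=\frac{c^2x^2}{v}+\frac{m^2x^2}{u+x}
\le x^2\Bigl(\frac{c}{x+v}+\frac{m}{x+u}\Bigr)\le2L .
\]
Now \eqref{eq:level} follows from \eqref{eq:taylor}.

\medskip\noindent\textbf{Case 2:} $\tau<w$ and $m<t$.
Then $\E[c'-c]=(x+v)m<x$, and
\[
\E[(c'-c)^2]=vm^2+\frac{m^2x^2}{u+x}\le(x+v)m^2 .
\]
By \eqref{eq:taylor} and $g'(c)\le m$, the quantity $\E[g(c')]-g(c)$ falls short of $xg'(c)$ by at most
\[
\bigl(x-(x+v)m\bigr)m+\tfrac12(x+v)m^2=xm-\tfrac12(x+v)m^2\le\frac{x^2}{2(x+v)}\le L .
\]

\medskip\noindent\textbf{Case 3:} $\tau\ge w$.
Now $\E[c']=c$, so \eqref{eq:level} is equivalent to $\E[a(c')]\le(1+x)a(c)$. Write
$e\cdot a(c)=c\,\psi(c)$, where $\psi(c)=\sum_{k\ge0}c^k/(k+1)!$. On $[0,1]$ the function $\psi$ is
increasing and convex, with $\psi\ge1$ and $\psi'\le\psi'(1)=1$. Therefore
\begin{align*}
\E[c'\psi(c')]&=c\,\psi(c)+\E\bigl[c'(\psi(c')-\psi(c))\bigr]\\
&\le c\,\psi(c)+v(c+\Delta)\Delta\;\le\;c\,\psi(c)+xc\;\le\;(1+x)\,c\,\psi(c).
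\end{align*}
The first inequality drops the outcome with $c'\le c$. The second uses $c+\Delta\le1$ and
$v\Delta\le xc$.

\medskip
This proves \eqref{eq:level}. Integrating it over $\tau\in[0,\infty)$ gives the lemma.
\end{proof}

The error in Lemma~\ref{lem:step} does not depend on the belief. So we can average it over the ranks,
even though the belief itself depends on them.

\begin{lemma}\label{lem:position}
Let the shares satisfy \eqref{eq:feasible}, and let $x_i>0$. Over the random ranks,
\[
\E\left[\frac{x_i^2}{2\,(x_i+\min(u_i,v_i))}\right]\le\ell(x_i).
\]
\end{lemma}

\begin{proof}
Write $x=x_i$, $q=\sum_kx_k$ and $y=x+u_i$. The variables $u_i$ and $v_i$ have the same law, so the
left-hand side is at most $x^2\,\E[1/y]$.

Condition on $r_i=r$, and put $h=\min(r,1/2)$. Each other machine precedes $i$ independently with
probability $r$. Since $\eta=(1-q)/2\ge h(1-q)$, the conditional mean of $y$ satisfies
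\[
\bar y=x+\eta+r(q-x)\ge\max(x,h).
\]
The conditional variance is $r(1-r)\sum_{k\ne i}x_k^2\le h\eta$, and always $y\ge\eta$. From the identity
\[
\frac1y=\frac1{\bar y}-\frac{y-\bar y}{\bar y^2}+\frac{(y-\bar y)^2}{\bar y^2\,y}
\]
we get $\E[1/y\mid r_i=r]\le1/\bar y+h/\bar y^2\le2/\bar y$. Finally, as $x\le1/2$,
\[
\E\Bigl[\frac1y\Bigr]\le\int_0^1\frac{2\,dr}{\max(x,\min(r,1/2))}
=2\Bigl(1+\ln\frac1{2x}+1\Bigr)=\frac{\ell(x)}{x^2}.\qedhere
\]
\end{proof}

The next lemma combines these facts. It places no constraint on $z$ at the machines, which is what
Theorem~\ref{thm:random} needs.

\begin{lemma}\label{lem:sum}
Fix an instance. The prices satisfy $0=p_i^0\le p_i^1\le\dots\le p_i^n$. For any numbers $z_{ij}\ge0$
with $\sum_iz_{ij}\le1$ for every $j$,
\begin{equation}\label{eq:key}
\E[\ALG]\ge\sum_ip_i^n+\sum_{i,j}z_{ij}\Bigl(w_{ij}\bigl(\Gamma-\phi(z_{ij})\bigr)-p_i^{j-1}\Bigr).
\end{equation}
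\end{lemma}

\begin{proof}
Let $x_j=(x_{ij})_i$ be the shares of job $j$. If $x_{ij}=0$, the belief of $i$ does not change.
Otherwise, condition on the ranks and on $O_{i1},\dots,O_{i,j-1}$. By Lemma~\ref{lem:indep}(a), the
belief makes exactly the transition of Lemma~\ref{lem:step}. The first claim of that lemma shows that
prices never decrease. The second claim, Lemma~\ref{lem:position}, and the fact that $x_{ij}$ is
deterministic give
\[
\E[G(\mu_i^j)]-\E[G(\mu_i^{j-1})]\ge x_{ij}\bigl(\Gamma w_{ij}-p_i^{j-1}\bigr)-w_{ij}\,\ell(x_{ij}).
\]
By Lemma~\ref{lem:indep}(b), $\E[Y_i^n]=\E[A(\mu_i^n)+G(\mu_i^n)]$. Also $G(\mu_i^0)=0$. Summing over
$i$ and $j$,
\begin{equation}\label{eq:telescope}
\E[\ALG]\ge\sum_ip_i^n+\sum_jF_j(x_j).
\end{equation}

Fix $j$, and let $x'_i=z_{ij}/(1+2z_{ij})$. Then $z_{ij}-2z_{ij}^2\le x'_i\le z_{ij}$. Moreover
$x'_i(1+2x'_i)\le x'_i(1+2z_{ij})=z_{ij}$, so $x'$ satisfies \eqref{eq:feasible}. Since $x_j$ maximizes
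$F_j$, prices are nonnegative, and $\ell$ is increasing,
\[
F_j(x_j)\ge F_j(x')\ge
\sum_i\Bigl(w_{ij}\bigl(\Gamma z_{ij}-2\Gamma z_{ij}^2-\ell(z_{ij})\bigr)-z_{ij}\,p_i^{j-1}\Bigr).
\]
Because $\Gamma<\ln2$, for every $z\in(0,1]$ we have
\[
2\Gamma z^2+\ell(z)=2z^2\Bigl(2+\ln\frac1z+\Gamma-\ln2\Bigr)\le z\,\phi(z).
\]
Substituting into \eqref{eq:telescope} gives \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a fractional matching, $\sum_jz_{ij}\,p_i^{j-1}\le p_i^n$ for every machine $i$. Apply
\eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
In every realization, $\sum_iz_{ij}\le1$ for each job $j$, because $M$ is a matching. Apply
\eqref{eq:key} to the realized instance and take expectations over the instance. The quantities
$w_{ij}$, $z_{ij}$ and $p_i^{j-1}$ are functions of the first $j$ arrivals. So, inside the expectation,
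we may replace the leading factor $z_{ij}$ in \eqref{eq:key} by the indicator of $(i,j)\in M$. This
gives
\[
\E[\ALG]\ge\E\Bigl[\sum_{(i,j)\in M}w_{ij}\bigl(\Gamma-\phi(z_{ij})\bigr)\Bigr]
+\E\Bigl[\sum_ip_i^n-\sum_{(i,j)\in M}p_i^{j-1}\Bigr].
\]
Each machine occurs at most once in $M$, and its price never decreases. So the last term is
nonnegative.
\end{proof}

\subsection{Running time}

We count arithmetic operations on real numbers. A belief is supported on $0$ and on weights already
seen, so passing a job down the line takes polynomial time. Maximizing \eqref{eq:program} subject to
\eqref{eq:feasible} is a separable concave program with one convex constraint. Only the prices are
expensive to compute, and they can be estimated.

Fix $\eps>0$, and let $W\le\OPT$ be the largest edge weight. Then $0\le A(\mu_i^j)\le W$. Before job
$j$, simulate the line $N_j=\lceil(|V_1|j^2/\eps)^2\rceil$ times on the first $j-1$ jobs, using the
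shares already chosen and fresh ranks and coins. Replace each price by its empirical mean. Each estimate
has expected absolute error at most $W/\sqrt{N_j}$, so the largest error has expectation at most
$\eps W/j^2$. The shares sum to at most $1$, so the largest error also bounds the change in $F_j$.

Solve the estimated program to within an additive $\eps W/j^2$, using the largest weight seen so far in
place of $W$. The chosen shares then fall short of the maximum of the true $F_j$ by at most
$3\eps W/j^2$ in expectation. Conditioned on the coins of the simulations, the shares are again
deterministic functions of the arrivals so far, and the analysis applies with this one change. The total
loss is at most $3\eps W\sum_jj^{-2}\le5\eps\cdot\OPT$. In Theorem~\ref{thm:random} it is at most
$5\eps\cdot\E[\OPT]$.

\section{Instances with a spread optimum}\label{sec:spread}

Each statement in this section concerns the same algorithm, which does not know $d$.

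\begin{corollary}\label{cor:spread}
If an instance has a fractional matching of weight $Z$ with all entries at most $1/d$, then
\[
\E[\ALG]\ge\Bigl(1-\frac1e-\frac{4+2\ln d}{d}\Bigr)Z .
\]
In particular, $Z$ may be the average weight of any $d$ edge-disjoint matchings. It may also be the
expected optimum of the graph obtained by keeping each edge with probability $1/d$.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:main}, since $\phi$ is increasing and $\phi(1/d)=(4+2\ln d)/d$.
For the second, average the $d$ matchings. For the third, let $z_{ij}$ be the probability that $(i,j)$
lies in a canonical optimal matching of the sampled graph. This is at most $1/d$.
\end{proof}

For a vertex $v$ on either side, let $k(v)$ be the number of its twins, counting $v$ itself. An edge of
the optimum needs many twins at only one of its two ends.

\begin{corollary}\label{cor:twins}
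For every instance and every matching $M$,
\[
\E[\ALG]\ge\sum_{(i,j)\in M}w_{ij}\left(\Gamma-\phi\Bigl(\frac1{\max(k(i),k(j))}\Bigr)\right).
\]
In particular, the competitive ratio is at least \eqref{eq:ratio} if all capacities are at least $d$,
or if every job occurs at least $d$ times.
\end{corollary}

\begin{proof}
Let $P$ be a twin class of machines and $R$ a twin class of jobs. All edges between them have the same
weight. Suppose that $m_{PR}$ of these edges are in $M$, and put $z_{ij}=m_{PR}/(|P||R|)$ on each edge
between $P$ and $R$. For a machine $i\in P$ we get $\sum_jz_{ij}=\sum_Rm_{PR}/|P|\le1$, and the same
holds for jobs. So $z$ is a fractional matching with total mass $m_{PR}$ between $P$ and $R$. Since
$m_{PR}\le\min(|P|,|R|)$, its entries there are at most $1/\max(|P|,|R|)$. Apply
Theorem~\ref{thm:main}.
\end{proof}

By Yao's principle, upper bounds for randomized algorithms are proved by exhibiting a hard distribution.
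The next corollary restricts what such a distribution can look like.

\begin{corollary}\label{cor:barrier}
Let $0<\delta\le\Gamma$. Suppose that on some finitely supported distribution over instances, every
online algorithm has $\E[\ALG]\le(\Gamma-\delta)\,\E[\OPT]$. Let $M$ be an optimal matching, define
$z_{ij}$ as in Theorem~\ref{thm:random}, and let $\theta\in(0,1]$ satisfy $\phi(\theta)\le\delta/2$.
Then the edges of $M$ with $z_{ij}>\theta$ have expected total weight at least $(\delta/2)\,\E[\OPT]$.
\end{corollary}

\begin{proof}
Let these edges have expected weight $f\cdot\E[\OPT]$, and let $M'$ consist of the other edges of $M$.
The value $z_{ij}$ is determined by the first $j$ arrivals. So the conditional probability that
$(i,j)\in M'$ is $z_{ij}$ if $z_{ij}\le\theta$, and $0$ otherwise. Theorem~\ref{thm:random} applied to
$M'$ gives
\[
\Gamma-\delta\ge(\Gamma-\delta/2)(1-f)\ge\Gamma-\delta/2-f .\qedhere
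\]
\end{proof}

\section{Upper bound for randomized algorithms}\label{sec:rand}

The constant $1-1/e$ cannot be improved in any of our guarantees. We include the standard triangular
construction~\cite{KVV90,MSVV07} to show that it lies in the classes considered above.

\begin{theorem}
For all $d$ and $N$, there is a distribution over instances with weights in $\{0,1\}$, in which every
vertex belongs to a set of $d$ twins, such that every online algorithm has
$\E[\ALG]\le(1-1/e+1/N)\,\OPT$.
\end{theorem}

\begin{proof}
Take $N$ groups of $d$ machines each, and list them in a uniformly random order $S_1,\dots,S_N$. In phase
$k=1,\dots,N$, there arrive $d$ jobs adjacent to $S_k\cup\dots\cup S_N$. Matching phase $k$ to $S_k$
shows that $\OPT=Nd$.

Given the first $k$ phases, the order of $S_k,\dots,S_N$ is still uniform. So for $l\ge k$, the expected
number of phase-$k$ jobs assigned to $S_l$ is at most $d/(N-k+1)$. The expected total load of $S_l$ is
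therefore at most
\[
d\cdot\min\Bigl(1,\sum_{k=1}^l\frac1{N-k+1}\Bigr)\le d\cdot f(l/N),
\qquad\text{where } f(s)=\min\Bigl(1,\ln\frac1{1-s}\Bigr),\quad f(1)=1 .
\]
The function $f$ is nondecreasing with values in $[0,1]$, and $\int_0^1f(s)\,ds=1-1/e$. Hence
$\sum_{l=1}^Nf(l/N)\le N(1-1/e)+1$.
\end{proof}

For $d=1$ this instance has a unique optimal matching, so Corollary~\ref{cor:spread} gives nothing
useful. Theorem~\ref{thm:random} still applies, with $z_{ij}=1/(N-j+1)$ on the edges of job $j$, and
gives the ratio $1-1/e-O((\log^2N)/N)$. Its leading constant is thus optimal as well.

\end{document}
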